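\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theonn}{Theorem}
\theoremstyle{definition}
\newtheorem{exe}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Hr}{\mathrm H}
\newcommand{\Wr}{\mathrm W}
\newcommand{\Cr}{\mathrm C}
\newcommand{\Ib}{\mathbf I}
\newcommand{\Hs}{\mathscr H}
\newcommand{\hh}{\mathsf h}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\mathrm d}
\newcommand{\tors}{\mathrm t}
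\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

\title{Shifted and twisted Witt groups of smooth real surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the isomorphism type of every shifted and twisted Witt group of a smooth real variety of dimension at most three. For surfaces, we obtain a closed formula in terms of mod $2$ cohomology, divisor classes and the real locus. For threefolds, the answer also involves two secondary operations, which we make explicit. Our starting point is a description of the cohomology of the sheaf $\Ib^{d-1}$, in all degrees, on a smooth real variety of any dimension $d$.
\end{abstract}

\maketitle

\section{Introduction}

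Varieties are separated and of finite type over $\R$. Let $X$ be a smooth connected variety of dimension $d\geq 1$, with real locus $M=X(\R)$, and let $\Lc$ be a line bundle on $X$. Balmer's theory \cite{Bal00} attaches to these data four Witt groups $\Wr^p(X,\Lc)$, indexed by $p\in\Z/4$. When $d\leq 3$, they are the cohomology groups of the twisted Witt sheaf \cite{BW02}, and one would like to read off their structure from cohomological invariants of $X$ and $M$. We do so in this article, for all shifts and all twists.

The classical group $\Wr(X)$ was computed by Knebusch \cite{Kne76} and Monnier \cite{Mon02} for curves and by Sujatha \cite{Suj90} for projective surfaces; see \cite{KSW16,KW19} for a topological approach. Parimala \cite{Par88} studied its finite generation for affine threefolds. Over an algebraically closed field, where Witt groups are killed by $2$, the shifted groups of surfaces were found by Zibrowius \cite{Zib14}.

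The work closest to ours is that of Lerbet \cite{Ler26b}. Extending a theorem of Barge and Ojanguren \cite{BO87}, he computes the top group $\Wr^d(X,\Lc)$ for $d\leq3$. He also treats $\Wr^0(X,\Lc)$ for curves and surfaces. For the group $\Wr^1(X,\Lc)$ of a surface, he obtains an exact sequence, but leaves open the description of its left-hand term and the extension problem, the latter even for the anisotropic quadric \cite[Remarks 5.23 and 5.31]{Ler26b}. For threefolds, his results concern $\Wr^3(X,\Lc)$ only among the four Witt groups.

We first extend the theorem on the top group to all cohomological degrees. Write $\Hr^n(X)$ for mod $2$ \'etale cohomology, $\Hs^n$ for the associated Zariski sheaf and $\omega\in\Hr^1(X)$ for the class of $-1$. Let $\Z_\Lc$ be the orientation local system of $\Lc(\R)$, let $\beta$ be the corresponding Bockstein, and let $r_p$ be the rank of $\Hr^p(M,\Z_\Lc)$. A class $y\in\Hr^p(X,\Hs^q)$ has a real class $y_\R\in\Hr^p(M,\Z/2)$ and a twisted Steenrod square $\Phi y\in\Hr^{p+1}(X,\Hs^{q+1})$. We set
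\[
\Lambda^p=\Hr^p(X,\Hs^d)\times_{\Hr^p(M,\Z/2)}\Hr^p(M,\Z_\Lc)
\]
and define $\delta\colon\Hr^p(X,\Hs^{d-1})\to\Lambda^{p+1}$ by $\delta y=(\Phi y,\beta y_\R)$.

\begin{theonn}[Theorem \ref{theo:subtop}]
For all $d$ and $p$, there is an exact sequence
\[
0\to\Lambda^p/\delta\Hr^{p-1}(X,\Hs^{d-1})\to\Hr^p(X,\Ib^{d-1}_\Lc)\to\Ker\bigl(\delta|_{\Hr^p(X,\Hs^{d-1})}\bigr)\to0
\]
whose extension class is multiplication by $\omega$.
\end{theonn}

For $p=d\leq 3$, this is Lerbet's formula for $\Wr^d(X,\Lc)$. For surfaces, it leads to a closed formula for the missing group. Let $c\in\Pic(X)/2$ be the class of $\Lc$ and let $w=c_\R$.

\begin{theonn}[Corollary \ref{cor:W1}]
Let $X$ be a surface. Set
\[
Z=\{x\in\Pic(X)/2 : x^2=cx\text{ in }\mathrm{CH}^2(X)/2,\ x_\R\in w\,\Hr^0(M,\Z/2)\}
\]
and let $n$ be the rank of multiplication by $\omega$ from $Z$ to $\Hr^3(X)/c\,\Hr^1(X)$. Then
\[
\Wr^1(X,\Lc)\simeq\Z^{r_1}\oplus(\Z/4)^n\oplus(\Z/2)^m,
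\]
where
\[
m=\dim\bigl(\Hr^3(X)/c\,\Hr^1(X)\bigr)+\dim\bigl(Z/\langle c\rangle\bigr)-\dim\Hr^1(M,\Z/2)-r_0-2n.
\]
\end{theonn}

For threefolds, two secondary operations appear. The first, $\sigma$, is defined on the finite group $\Bc$ of $2$-torsion Brauer classes on the complement of the zero section of $\Lc$. The second, $\theta$, takes values in $\Lambda^2$. It is defined on a finite set $\Yc$ of pairs $(x,y)$, where $x$ is the class of a line bundle $\mathcal N$ and $y$ is a cohomology class on the complement of the zero section of $\mathcal N\oplus(\mathcal N^\vee\otimes\Lc)$. Both are computed in Section \ref{sec:threefolds} without reference to quadratic forms.

\begin{theonn}[Theorems \ref{theo:W2} and \ref{theo:W01}]
Let $X$ be a threefold, and write $\Ch^p=\mathrm{CH}^p(X)/2$.
\begin{enumerate}
\item The group $\Wr^2(X,\Lc)$ is the extension of $\Ker(\Phi\colon\Ch^2\to\Ch^3)/\Phi(\Ch^1)$ by $\Lambda^2/\theta(\Yc)$ whose class is multiplication by $\omega$.
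\item For $p\in\{0,1\}$, one has
\[
\Hr^p(X,\Ib_\Lc)\simeq\Z^{r_p}\oplus(\Z/8)^{\ell_3-\ell_2}\oplus(\Z/4)^{2\ell_2-\ell_1-\ell_3}\oplus(\Z/2)^{\kappa+2\ell_1-\ell_2}.
\]
Here $\kappa$ is the dimension of an explicit subquotient of $\Hr^p(X,\Hs^3)$, and the $\ell_k$ count the solutions of explicit cohomological equations in $\Bc$ or $\Yc$; see \eqref{eq:numbers}. The group $\Wr^p(X,\Lc)$ is obtained by modifying at most one cyclic summand, as prescribed in Lemma \ref{lem:bottom}.
\end{enumerate}
\end{theonn}

No properness assumption and no assumption on $M$ is made. The operation $\theta$ cannot be dispensed with (Example \ref{exe:theta}). The formulas for threefolds take Chow groups and unramified cohomology as input, and we do not compute these. For $d\geq4$, our results concern sheaf cohomology only.

The method is to filter the Witt sheaf by powers of the fundamental ideal, as in Pardon's spectral sequence \cite{Tot03,AF15}. It rests on the description of $\Ib^d$-cohomology due to Lerbet \cite{Ler26a} and Benoist--Lerbet \cite{BL26}. The idea of detecting $4$-torsion by multiplication by $\omega$ goes back to \cite{Suj90}. Our formula for $\theta$ is modelled on Liao's formula for the second obstruction to a section of a sphere bundle \cite{Lia54}; for the relation between Euler classes and secondary classes in algebraic geometry, see \cite{AF15}.

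\subsubsection*{Contents}
Section \ref{sec:prelim} fixes notation and states the results that we use. Section \ref{sec:subtop} describes $\Ib^{d-1}$-cohomology. Section \ref{sec:surfaces} deals with surfaces and answers the questions of \cite[Remarks 5.31 and 5.32]{Ler26b}. Section \ref{sec:threefolds} deals with threefolds.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of the introduction. In this section, $T$ is a smooth variety over $X$, endowed with the pullback of $\Lc$. We omit $T$ from the notation when $T=X$. Dimensions of $2$-torsion groups are taken over $\Z/2$.

\subsection{Bloch--Ogus cohomology}

Set $\hh^{p,q}(T)=\Hr^p(T,\Hs^q)$. This group vanishes for $p>q$. If $\mathrm N^*$ denotes the coniveau filtration, the Bloch--Ogus spectral sequence \cite{BO74} gives
\[
\hh^{0,1}=\Hr^1,\quad \hh^{0,2}=\Br[2],\quad \hh^{p,p}=\Ch^p,\quad \hh^{1,2}=\mathrm N^1\Hr^3,\quad \hh^{1,3}=\mathrm N^1\Hr^4/\mathrm N^2\Hr^4 .
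\]
In particular, $\hh^{0,q}(T)$ is finite for $q\leq2$ and $\hh^{1,q}(T)$ is finite for $q\leq 3$.

\subsection{$\Ib^*$-cohomology}

Set $\ii^{p,q}(T)=\Hr^p(T,\Ib^q_\Lc)$. These groups are computed by the Gersten complex $\Cr^*(T,\Ib^q)$, with differential $\dd$, which is the complex of sections of a flasque resolution. Its term of degree $p$ is the sum, over the points $z$ of codimension $p$, of the groups $\mathrm I^{q-p}(\kappa(z))$, twisted by $\Lc$ and by the determinant of the normal space. By the Milnor conjecture \cite{Voe03a,OVV07}, the quotient $\Cr^*(T,\Ib^q)/\Cr^*(T,\Ib^{q+1})$ computes $\hh^{*,q}(T)$. Both theories satisfy d\'evissage and are unchanged on passing to the total space of a vector bundle \cite{Fas08}. If $d\leq3$, then $\Wr^p(X,\Lc)=\ii^{p,0}$ for $0\leq p\leq3$ \cite{BW02}.

We write $\pf{a}=\langle1,-a\rangle$. There is a long exact sequence
\[
\cdots\to\ii^{p,q+1}(T)\xrightarrow{\eta}\ii^{p,q}(T)\xrightarrow{\pi}\hh^{p,q}(T)\xrightarrow{\partial}\ii^{p+1,q+1}(T)\to\cdots,
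\]
and multiplication by $\pf{-1}=2$ defines $\rho\colon\ii^{p,q}(T)\to\ii^{p,q+1}(T)$. One has
\begin{equation}\label{eq:etarho}
\eta\rho=\rho\eta=2,\qquad \pi\rho=\omega\pi .
\end{equation}

\subsection{Signatures}

The signature divided by $2^q$ maps the exact sequence of sheaves $0\to\Ib^{q+1}_\Lc\to\Ib^q_\Lc\to\Hs^q\to0$ to the direct image on $T$ of
\begin{equation}\label{eq:bock}
0\to\Z_\Lc\xrightarrow{2}\Z_\Lc\to\Z/2\to0 .
\end{equation}
Local systems on $T(\R)$ have no higher direct images on $T$ \cite[(19.2)]{Sch94}. We thus get maps $\gamma\colon\ii^{p,q}(T)\to\Hr^p(T(\R),\Z_\Lc)$ and $y\mapsto y_\R$, also with supports \cite{Jac17,HWXZ21}. They satisfy
\begin{equation}\label{eq:gamma}
\gamma\rho=\gamma,\qquad\gamma\eta=2\gamma,\qquad(\pi\xi)_\R=\gamma\xi\bmod 2,\qquad\gamma\partial y=\beta y_\R .
\end{equation}

\begin{theo}[Colliot-Th\'el\`ene--Parimala, Jacobson, Lerbet, Benoist--Lerbet]\label{theo:top}
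For $q>d$, the maps $\hh^{p,q}\to\Hr^p(M,\Z/2)$ and $\gamma\colon\ii^{p,q}\to\Hr^p(M,\Z_\Lc)$ are bijective. The map $\hh^{p,d}\to\Hr^p(M,\Z/2)$ is surjective, and $(\pi,\gamma)\colon\ii^{p,d}\to\Lambda^p$ is bijective.
\end{theo}

\begin{proof}
For $q>d$, see \cite{CTP90} and \cite[Corollary 8.11]{Jac17}. For $q=d$, both maps to the cohomology of $M$ are surjective by \cite{BL26}, and $\pi$ identifies their kernels by \cite[Lemma 3.2]{Ler26a}. These facts are collected in \cite[Lemma 2.12, Theorem 2.13 and (2.6)]{Ler26b}.
\end{proof}

We identify $\ii^{p,d}$ with $\Lambda^p$ from now on. Note that $\gamma\colon\Lambda^p\to\Hr^p(M,\Z_\Lc)$ is onto. Let $R^p\subseteq\Hr^p(M,\Z/2)$ be the reduction of the torsion subgroup of $\Hr^p(M,\Z_\Lc)$, and set
\[
\hh^{p,q}_\tors=\{y\in\hh^{p,q}: y_\R\in R^p\}.
\]

\begin{lem}\label{lem:torsion}\leavevmode
\begin{enumerate}
\item The map $\pi$ induces an injection $\Lambda^p/2\to\hh^{p,d}$.
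\item If $p\in\{0,1,d\}$, then $\pi$ maps the torsion subgroup of $\Lambda^p$ isomorphically onto $\hh^{p,d}_\tors$. Moreover $R^0=0$ and $R^1=w\,\Hr^0(M,\Z/2)$.
\item Let $q\leq d$. A class $\xi\in\ii^{p,q}$ is torsion if and only if $\gamma\xi$ is. The group $\ii^{p,q}$ is the direct sum of its torsion subgroup and of $\Z^{r_p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $\Ker\pi$ has the form $(0,2m)$. It equals $2\lambda$ for any $\lambda\in\Lambda^p$ with $\gamma\lambda=m$.

(2) Let $V$ be a component of $M$. The group $\Hr^0(V,\Z_\Lc)$ is free, and $\Hr^d(V,\Z_\Lc)$ is $0$, $\Z$ or $\Z/2$ by Poincar\'e duality. The torsion subgroup of $\Hr^1(V,\Z_\Lc)$ is the cokernel of $\Hr^0(V,\Q\otimes\Z_\Lc)\to\Hr^0(V,\Q/\Z\otimes\Z_\Lc)$. It is zero if $w|_V=0$. Otherwise it has order $2$ and is generated by $\beta(1)$, whose reduction is $w|_V$. In all three degrees, the torsion subgroup of the finitely generated group $\Hr^p(M,\Z_\Lc)$ is therefore killed by $2$ and injects into $\Hr^p(M,\Z/2)$. The claim follows from the definition of $\Lambda^p$.

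(3) If $\gamma\xi$ is torsion, so is $\rho^{d-q}\xi\in\Lambda^p$, and hence so is $2^{d-q}\xi=\eta^{d-q}\rho^{d-q}\xi$. The image of $\gamma$ contains $\gamma\eta^{d-q}\Lambda^p=2^{d-q}\Hr^p(M,\Z_\Lc)$. So $\ii^{p,q}$ modulo torsion is free of rank $r_p$.
\end{proof}

\subsection{Steenrod operations}

We define $\Phi=\pi\partial\colon\hh^{p,q}(T)\to\hh^{p+1,q+1}(T)$. Passing from the trivial twist to $\Lc$ adds multiplication by $c$ to this operation \cite[Theorem 3.4.1]{AF15}. In the untwisted case, $\Phi$ is the Steenrod square on Chow groups \cite[Theorem 1.1]{Tot03}, and it vanishes on $\hh^{0,1}$, since $a$ lifts to the unramified form $\pf a$. Hence
\[
\Phi(1)=c,\qquad\Phi(a)=ac\quad(a\in\hh^{0,1}),\qquad\Phi(x)=x^2+cx\quad(x\in\hh^{1,1}).
\]
For $d\leq3$, we only use $\Phi$ in the range of the following proposition, for which compare \cite[\S4.1]{AF15}. We recall the argument.

\begin{prop}
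If $p\geq q-2$, the map $\Hr^{p+q,q}(T,\Z/2)\to\hh^{p,q}(T)$ from motivic cohomology is onto, and $\Phi$ is induced by $\Sq^2+c$.
\end{prop}

\begin{proof}
The theory $\hh^{*,*}$ is represented by the cofibre of $\tau$ on the mod $2$ motivic cohomology spectrum \cite{Voe03a}. The cokernel of our map thus embeds in $\Hr^{p+q+1,q-1}(T,\Z/2)=0$.

We may assume $\Lc$ trivial. Then $\Phi$ is a stable operation, as it comes from the extension of homotopy modules $\Ib^*/\Ib^{*+2}$. The motivic Steenrod algebra is free over $\Z/2[\tau,\omega]$ \cite{Voe10}, so $\Phi$ lifts to an operation of bidegree $(2,1)$, that is, to $\epsilon\Sq^2+\epsilon'\omega\Sq^1$. The hyperplane class of $\mathbb P^2$ shows that $\epsilon=1$. Let $a\in\Hr^{1,1}$ be the class of a double cover of the circle $x^2+y^2=1$ whose associated line bundle is the M\"obius bundle. Then $\Phi a=0$, and $\Sq^2a=0$ by \cite[Lemma 9.9]{Voe03b}, whereas $(\omega\Sq^1a)_\R\neq0$. Hence $\epsilon'=0$.
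\end{proof}

\subsection{From $\Ib$ to the Witt sheaf}

\begin{lem}\label{lem:bottom}
Assume that $d\leq3$. Then $\Wr^p(X,\Lc)=\ii^{p,1}$ for $p\in\{2,3\}$.
\begin{enumerate}
\item If $c\neq0$, then $\Wr^0(X,\Lc)=\ii^{0,1}$ and $\ii^{1,1}\simeq\Wr^1(X,\Lc)\oplus\Z/2$.
\item If $c=0$, then $\Wr^1(X,\Lc)=\ii^{1,1}$. If moreover $M\neq\emptyset$, then $\Wr^0(X,\Lc)\simeq\ii^{0,1}$. If $M=\emptyset$, let $e$ be the least integer with $\omega^e=0$ in $\hh^{0,e}$. Then $\Wr^0(X,\Lc)$ is obtained from $\ii^{0,1}$ by replacing a cyclic summand of order $2^{e-1}$ with one of order $2^e$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\hh^{0,0}=\Z/2$ and $\hh^{p,0}=0$ for $p>0$. The class $\partial1\in\ii^{1,1}$ is killed by $2$ and reduces to $c$. If $c\neq0$, it therefore generates a direct summand of order $2$. If $c=0$, it vanishes, and $\ii^{0,1}$ is the subgroup of forms of even rank in $\Wr(X)$.

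In the latter case, if $M\neq\emptyset$, torsion forms have even rank and Lemma \ref{lem:torsion}(3) applies. If $M=\emptyset$, then $\Wr(\R(X))$ is a local ring of characteristic $2^e$, so forms of odd rank have order exactly $2^e$. Write $\Wr(X)$ as a direct sum of cyclic groups. Adding one generator of odd rank to all the other such generators, we may assume that exactly one generator has odd rank. This gives the claim.
\end{proof}

\section{The cohomology of $\Ib^{d-1}$}\label{sec:subtop}

Let $0\to A\to G\to Z\to0$ be an extension of abelian groups with $2Z=0$. Its \emph{class} is the homomorphism $Z\to A/2$ that sends an element to twice a lift. It determines $G$: if $(z_j)$ is a basis of $Z$ and $a_j\in A$ represents the image of $z_j$, then
\[
G\simeq\Bigl(A\oplus\bigoplus_j\Z e_j\Bigr)\Big/(2e_j-a_j)_j .
\]
If $A=\Lambda^p/J$, then $A/2$ is a subgroup of $\hh^{p,d}/\pi J$ by Lemma \ref{lem:torsion}(1). We may then regard the class as a map $Z\to\hh^{p,d}/\pi J$.

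\begin{theo}\label{theo:subtop}
Let $Z^p$ be the kernel of $\delta\colon\hh^{p,d-1}\to\Lambda^{p+1}$. There is an exact sequence
\[
0\to\Lambda^p/\delta\hh^{p-1,d-1}\to\Hr^p(X,\Ib^{d-1}_\Lc)\to Z^p\to0
\]
whose class is the map $z\mapsto\omega z$ from $Z^p$ to $\hh^{p,d}/\Phi\hh^{p-1,d-1}$. If $p+1\in\{1,d\}$, then $Z^p$ is the kernel of $\Phi$.
\end{theo}

\begin{proof}
By Theorem \ref{theo:top} and \eqref{eq:gamma}, the connecting map $\partial\colon\hh^{p,d-1}\to\ii^{p+1,d}$ is $\delta$. This gives the sequence. If $\xi$ lifts $z$, then $2\xi=\eta(\rho\xi)$ and $\pi(\rho\xi)=\omega z$ by \eqref{eq:etarho}. The last assertion follows from Lemma \ref{lem:torsion}(2), because $\delta$ takes torsion values.
\end{proof}

\begin{rema}\label{rema:top}
For $p=d$, we get $\Hr^d(X,\mathbf W_\Lc)=\ii^{d,d-1}=\Lambda^d/\delta\Ch^{d-1}$. If $X$ is not proper or $M\neq\emptyset$, then $\Ch^d=\Hr^d(M,\Z/2)$ \cite{CTS96}, so $\Lambda^d=\Hr^d(M,\Z_\Lc)$. Otherwise $\Lambda^d=\Ch^d$. These are the two cases of \cite[Proposition 3.1]{Ler26b}. For $d=1$, the theorem gives all the Witt groups of a curve.
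\end{rema}

\section{Surfaces}\label{sec:surfaces}

In this section $d=2$.

\subsection{The Witt groups of a surface}

\begin{theo}\label{theo:surface}
For $p\in\{0,1,2\}$, set
\[
A^p_\tors=\hh^{p,2}_\tors/\Phi\hh^{p-1,1},\qquad Z^p_\tors=\{z\in\hh^{p,1}_\tors:\Phi z=0\},
\]
and let $n_p$ be the rank of $\omega\colon Z^p_\tors\to A^p_\tors$. Then
\[
\ii^{p,1}\simeq\Z^{r_p}\oplus(\Z/4)^{n_p}\oplus(\Z/2)^{\dim A^p_\tors+\dim Z^p_\tors-2n_p}.
\]
\end{theo}

\begin{proof}
By Lemma \ref{lem:torsion}(3), it suffices to compute the torsion subgroup $G$ of $\ii^{p,1}$. By Lemma \ref{lem:torsion}(2), the torsion subgroup of $\Lambda^p/\delta\hh^{p-1,1}$ is $A_\tors^p$.

Let $z\in\hh^{p,1}$ satisfy $\Phi z=0$. It has a lift $\xi\in\ii^{p,1}$ by Theorem \ref{theo:subtop}. Adding an element of $\eta\Lambda^p$ to $\xi$ changes $\gamma\xi$ by an arbitrary element of $2\Hr^p(M,\Z_\Lc)$. So $z$ has a torsion lift if and only if $z_\R\in R^p$, and we get an exact sequence
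\[
0\to A^p_\tors\to G\to Z^p_\tors\to0 .
\]
If $\xi\in G$ lifts $z$, then $\rho\xi$ is the torsion element of $\Lambda^p$ with reduction $\omega z$. Thus $2\xi$ is the class of $\omega z$ in $A^p_\tors$. It follows that $4G=0$ and $\dim 2G=n_p$.
\end{proof}

Together with Lemma \ref{lem:bottom}, this gives all the Witt groups of $X$. The cases $p=0$ and $p=2$ recover \cite[Propositions 5.9 and 5.12]{Ler26b}, except that the term $s-k$ in the first of these should read $k-s$. We spell out the case $p=1$.

\begin{cor}\label{cor:W1}
With $Z$, $n$ and $m$ as in the introduction, one has
\[
\Wr^1(X,\Lc)\simeq\Z^{r_1}\oplus(\Z/4)^n\oplus(\Z/2)^m .
\]
\end{cor}

\begin{proof}
We have $Z=Z^1_\tors$, and this group contains $c$. The inclusion $\hh^{1,2}\subseteq\Hr^3(X)$ is compatible with products, so $n=n_1$. Put $\mathrm b_i=\dim\Hr^i(M,\Z/2)$. Then $\dim\hh^{1,2}=\dim\Hr^3(X)-\mathrm b_0$ by \cite[Lemma 5.16]{Ler26b}. The map $\hh^{1,2}\to\Hr^1(M,\Z/2)$ is onto, and $\dim R^1=\mathrm b_0-r_0$. Hence
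\[
\dim\hh^{1,2}_\tors=\dim\Hr^3(X)-\mathrm b_1-r_0 .
\]
Now apply Theorem \ref{theo:surface} and Lemma \ref{lem:bottom}.
\end{proof}

\subsection{Examples}

\begin{exe}
Let $X$ be the anisotropic quadric surface. By \cite[\S5.2]{Ler26b}, the group $\Pic(X)/2$ has a basis $(f,h)$ with $f^2=0$ and $fh=h^2\neq0$ in $\Ch^2=\Z/2$. Moreover $\Hr^1(X)=\langle\omega\rangle$, $\Hr^3(X)=\langle\omega h\rangle\neq0$ and $\omega f=0$. If $c=0$, then $Z=\langle f\rangle$ and $n=0$. If $c=f$, then $Z=\Pic(X)/2$ and $n=1$. Therefore
\[
\Wr^1(X)\simeq(\Z/2)^2,\qquad \Wr^1(X,\Lc)\simeq\Z/4\quad\text{if }c=f .
\]
So the two extensions left undetermined in \cite[Remark 5.31]{Ler26b} are different. The untwisted group is among those computed by Xie \cite{Xie19}.
\end{exe}

\begin{exe}
Suppose that $X$ is projective, $M\neq\emptyset$ and $\Hr^1(X_\C)=0$. This covers geometrically rational surfaces, K3 surfaces and surfaces in $\mathbb P^3$, provided that they have a real point. Let $\varrho$ be the dimension of the kernel of $\Pic(X)/2\to\Hr^1(M,\Z/2)$. Then
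\[
\Wr^1(X)\simeq\Z^{r_1}\oplus(\Z/2)^{\mathrm b_0-1+\varrho}.
\]
Indeed, $\Hr^3(X)$ has dimension $2\mathrm b_0+\mathrm b_1-1$, multiplication by $\omega$ embeds it in $\Hr^4(X)$, and $\Hr^4(X)$ injects into the equivariant cohomology of $M$ \cite[Example 5.17]{Ler26b}. A divisor class $x$ restricts there to $\omega x_\R+x_\R^2$, and $\Ch^2=\Hr^2(M,\Z/2)$. So $x_\R=0$ implies $\omega x=0$ and $x^2=0$. Thus $\dim Z=\varrho$ and $n=0$.
\end{exe}

\begin{exe}
It is asked in \cite[Remark 5.32]{Ler26b} whether $\partial\omega$ can be a nonzero element of $\Ker\gamma$ when $M\neq\emptyset$. The answer is yes. Since $\partial\omega=(\omega c,\beta1)$, we need $w=0$ and $\omega c\neq0$.

Let $B$ be the affine curve $v^2=u^3-u$, and let $V\subset B(\R)$ be the oval over $[-1,0]$. Let $X\subset\mathbb P^2\times B$ be the smooth surface $x^2+y^2=(2u-1)z^2$, and let $\Lc$ be the line bundle of the fibre over a point of $V$. The surface $X$ has real points, but none over $V$, so $w=0$. The part of $X(\C)$ lying over $V$ carries a free action of complex conjugation, with quotient $\R\mathbb P^2\times V$. On this quotient, $c$ restricts to $\omega t$, where $t$ generates $\Hr^1(V,\Z/2)$. Hence $\omega c$ restricts to $\omega^2t\neq0$.
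\end{exe}

\section{Threefolds}\label{sec:threefolds}

In this section $d=3$. The group $\Wr^3(X,\Lc)$ is given by Remark \ref{rema:top}.

\subsection{A secondary construction}

Let $0\to\mathcal F'\to\mathcal F\to\mathcal F''\to0$ be an exact sequence of abelian sheaves on a space $T$. Let $Y\subseteq T$ be closed, with $\Hr^{n-1}_Y(T,\mathcal F'')=0$. Suppose that $g\in\Hr^n_Y(T,\mathcal F)$ and $y\in\Hr^{n-1}(T\setminus Y,\mathcal F'')$ have the same image in $\Hr^n_Y(T,\mathcal F'')$.

Take an exact sequence of flasque resolutions, and represent $g$ by a cocycle $\hat g$ supported on $Y$. Choose a cochain $\hat y$ of $\mathcal F$ on $T$ whose reduction represents $y$ on $T\setminus Y$, and such that $\dd\hat y$ and $\hat g$ have the same reduction. We set
\[
\langle g,y\rangle=[\hat g-\dd\hat y]\in\Hr^n(T,\mathcal F').
\]
This class does not depend on the choices. Indeed, adding $\dd\mu$ to $\hat g$ and $\mu$ to $\hat y$ has no effect. For fixed $\hat g$, the difference of two choices of $\hat y$ reduces to a cocycle of $\mathcal F''$ that is trivial on $T\setminus Y$, hence on $T$ by our assumption on $Y$.

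The construction is natural in all the data. The class $\langle g,y\rangle$ lifts the image of $g$ in $\Hr^n(T,\mathcal F)$, and it restricts to $-\partial y$ on $T\setminus Y$. Unless stated otherwise, we apply it to $0\to\Ib^3_\Lc\to\Ib^2_\Lc\to\Hs^2\to0$, using Gersten complexes.

\subsection{The operation $\sigma$}

Let $T$ be a smooth connected variety over $X$, and let $s$ be a section of $\Lc$ on $T$ whose zero locus $D$ is a smooth divisor. The derivative of $s$ identifies the normal bundle of $D$ with $\Lc|_D$. The twist of the Gersten complex along $D$ is thus canonically a square. So, for $\alpha\in\Hr^1(D)$, the forms $\pf\alpha$ on the components of $D$ define a cocycle $g_\alpha\in\Cr^1(T,\Ib^2)$. For $b\in\hh^{0,2}(T\setminus D)$ with residue $\alpha$, we set
\[
\Sigma(b)=\langle g_\alpha,b\rangle\in\ii^{1,3}(T),\qquad\sigma(b)=\pi\Sigma(b)\in\hh^{1,3}(T).
\]
The class $\sigma(b)$ is an extension of $\Phi b$ across $D$, and $\sigma(b+b_0)=\sigma(b)+\Phi b_0$ for $b_0\in\hh^{0,2}(T)$.

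Here is a formula for it in Galois cohomology. Write $b$ as a sum of symbols over $\R(T)$, indexed by $1\leq j\leq N$. Let $z$ be a point of codimension $1$, with uniformiser $\varpi$. Using $(f,f')=(f',f)=(f,-ff')$ and removing squares, write the $j$-th symbol as $(\varpi u_j,v_j)$ if $j\in J$ and as $(u_j,v_j)$ if $j\notin J$. Here $J$ is a set of indices, and $u_j,v_j$ are units at $z$.

\begin{lem}\label{lem:symbols}
The class $\sigma(b)$ is represented by the cocycle whose component in $\Hr^2(\kappa(z))$ is
\[
\sum_{\substack{i,j\in J\\ i<j}}(\bar v_i,\bar v_j)+
\begin{cases}
\sum_{j\in J}(-\bar u_j,\bar v_j)&\text{if }z\notin D,\\[2pt]
\sum_{j\notin J}(\bar u_j,\bar v_j)&\text{if }z\in D.
\end{cases}
\]
\end{lem}

\begin{proof}
Take $\hat b=\varphi\otimes s$, where $\varphi$ is the sum of the Pfister forms of the symbols. The component of $\dd\hat b$ at $z$ is the second residue of $\varphi$ if $z\notin D$, and its first residue if $z\in D$. The first and second residues of $\pf{u,v}$ are $\pf{\bar u,\bar v}$ and $0$. Those of $\pf{\varpi u,v}$ are $\pf{\bar v}$ and $\pf{\bar v}-\pf{-\bar u,\bar v}$. Moreover
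\[
\sum_{j\in J}\pf{\bar v_j}\equiv\pf{\textstyle\prod_{j\in J}\bar v_j}+\sum_{\substack{i,j\in J\\ i<j}}\pf{\bar v_i,\bar v_j}\pmod{\mathrm I^3}.
\]
Since $\prod_{j\in J}\bar v_j$ is the residue of $b$ at $z$, the first term on the right is the component of $g_\alpha$ at $z$.
\end{proof}

Now let $\Lb$ be the total space of $\Lc$, let $s$ be its tautological section and let $\Lb^\circ=\{s\neq0\}$. We identify the cohomology of $\Lb$ with that of $X$, and set
\[
\Bc=\hh^{0,2}(\Lb^\circ),\qquad\Bc_k=\{b\in\Bc:\sigma(b)=0,\ \omega^kb=0\text{ in }\hh^{0,k+2}(\Lb^\circ)\}\quad(k\geq1).
\]
For $a\in\Hr^1(X)$, the cochain $\varphi_a=\pf a\otimes s\in\Cr^0(\Lb,\Ib^1)$ satisfies $\dd\varphi_a=g_a$.

\begin{prop}\label{prop:J1}
The kernel of $\eta^2\colon\Lambda^1\to\ii^{1,1}$ is $\Sigma(\Bc)$. It is a torsion group, which $\pi$ maps isomorphically onto $\sigma(\Bc)\subseteq\hh^{1,3}_\tors$.
\end{prop}

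\begin{proof}
The kernel consists of the classes $[\dd\varphi]$ with $\varphi\in\Cr^0(\Lb,\Ib^1)$ and $\dd\varphi\in\Cr^1(\Lb,\Ib^3)$. Such a $\varphi$ has an unramified discriminant $a\in\Hr^1(X)$, so $\varphi=\varphi_a-\hat b$ with $\hat b\in\Cr^0(\Lb,\Ib^2)$. The condition on $\dd\varphi$ says exactly that the reduction $b$ of $\hat b$ lies in $\Bc$ and has residue $a$. In that case $[\dd\varphi]=\Sigma(b)$. This class is killed by $4$, because $4\varphi\in\Cr^0(\Lb,\Ib^3)$. We conclude by Lemma \ref{lem:torsion}(2).
\end{proof}

On $\Bc$, the operation $\sigma$ reduces to an ordinary Steenrod square on a bundle of affine quadrics. A class $a\in\Hr^1(X)$ corresponds to a line bundle $\mathcal A$ with a trivialisation of $\mathcal A^{\otimes2}$, and to the double cover $X_a=\{z^2=1\}\subset\mathcal A$. Set
\[
P_a=\{(u,v,z)\in\Lc\oplus\Lc^\vee\oplus\mathcal A: uv=z^2-1\}.
\]

\begin{prop}\label{prop:Pa}
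Let $b\in\Bc$ have residue $a$, and consider the projection $u\colon P_a\to\Lb$. Then $u^*b\in\hh^{0,2}(P_a)$ and $u^*\sigma(b)=\Phi(u^*b)$. Conversely, if $m\in\hh^{1,3}$ satisfies $u^*m=\Phi(u^*b)$, then $m=\sigma(b+b_0)$ for some $b_0\in\hh^{0,2}$ such that $\omega^kb_0=0$ whenever $\omega^ka=0$ in $\hh^{0,k+1}$.
\end{prop}

\begin{proof}
The map $u$ is smooth. The preimage of $\Lb^\circ$ is a line bundle over $\Lb^\circ$, and the preimage of the zero section is a line bundle over $X_a$. As $a$ dies on $X_a$, the class $u^*b$ is unramified and $u^*g_a=0$. This proves the first assertion.

Compare the localisation sequences
\begin{gather*}
\hh^{0,3}(\Lb^\circ)\to\hh^{0,2}(X)\xrightarrow{c}\hh^{1,3}(\Lb)\to\hh^{1,3}(\Lb^\circ),\\
\hh^{0,3}(\Lb^\circ)\to\hh^{0,2}(X_a)\to\hh^{1,3}(P_a)\to\hh^{1,3}(\Lb^\circ).
\end{gather*}
They show that $m-\sigma(b)=cb_0$ for some $b_0\in\hh^{0,2}$ that dies on $X_a$. Over $\R(X)$, we then have $b_0=(a,f)$ for some $f$, which gives the claim on $\omega^kb_0$. Since $b_0$ is unramified, $a$ is trivial at each point of codimension $1$ where $f$ has odd valuation. So the untwisted form $\pf{a,f}$ is unramified, and $\Phi b_0=cb_0$. Hence $m=\sigma(b+b_0)$.
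\end{proof}

In particular, $\sigma(\Bc)$ and the cardinality of $\Bc_k$ can be computed with $\Phi$ alone. For the latter, $\Bc_k$ is a union of cosets of $\{b_0\in\hh^{0,2}:\Phi b_0=0,\ \omega^kb_0=0\}$. There is one coset for each $a$ that is the residue of a class $b$ with $\omega^kb=0$ and $\Phi(u^*b)=0$.

\subsection{The operation $\theta$}

For each $x\in\Pic(X)/2$, fix a line bundle $\mathcal N$ of class $x$. Let $E=E_x$ be the total space of $\mathcal N\oplus(\mathcal N^\vee\otimes\Lc)$, with coordinates $s_1,s_2$, and let $E^\circ$ be the complement of its zero section. We identify the cohomology of $E$ with that of $X$. Note that $\Cr^1(E,-)=\Cr^1(E^\circ,-)$. By d\'evissage, there are exact sequences
\begin{equation}\label{eq:gysin}
0\to\hh^{1,q}\to\hh^{1,q}(E^\circ)\to\hh^{0,q-2}\xrightarrow{x(x+c)}\hh^{2,q}\to\hh^{2,q}(E^\circ).
\end{equation}
Let $\Yc$ be the set of pairs $(x,y)$ where $y\in\hh^{1,2}(E_x^\circ)$ maps to $1\in\hh^{0,0}$. For a given $x$, such a $y$ exists if and only if $\Phi x=0$, and it is then unique up to $\hh^{1,2}$. So $\Yc$ is finite.

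The section $s=s_1s_2$ of $\Lc$ vanishes on $D_1\cup D_2$, where $D_j=\{s_j=0\}$. Write
\[
\dd(\langle1\rangle\otimes s)=\xi_1+\xi_2\in\Cr^1(E,\Ib^1),
\]
with $\xi_j$ a form of rank one at the generic point of $D_j$. The reductions of $\xi_1$ and $\xi_2$ represent $x$ and $x+c$. The cocycle $t=\dd\xi_1\in\Cr^2(E,\Ib^2)$ is a form of rank one at the generic point of the zero section. Its signature $\mathrm{th}=\gamma[t]\in\Hr^2_M(E(\R),\Z_\Lc)$ is the Thom class of $E(\R)$, up to a universal sign, by the compatibility of $\gamma$ with d\'evissage \cite{HWXZ21}. For $(x,y)\in\Yc$, we set
\[
\theta(x,y)=\langle t,y\rangle=[t-\dd\hat y]\in\Lambda^2,
\]
where $\hat y\in\Cr^1(E,\Ib^2)$ is any lift of a cocycle representing $y$.

\begin{prop}\label{prop:theta}\leavevmode
\begin{enumerate}
\item The component $\pi\theta(x,y)$ is the unique class of $\hh^{2,3}$ whose pullback to $E^\circ$ is $\Phi y$. The component $\gamma\theta(x,y)$ is the topological class $\langle\mathrm{th},y_\R\rangle$ attached to the sequence \eqref{eq:bock} on $E(\R)$.
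\item The kernel of $\eta^2\colon\Lambda^2\to\ii^{2,1}$ is $\theta(\Yc)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The class $\theta(x,y)$ restricts to $-\partial y$ on $E^\circ$. The last map of \eqref{eq:gysin} is injective, because $x(x+c)=0$. This proves the first assertion. The second follows from the naturality of $\langle-,-\rangle$ with respect to the signature.

(2) The class $\theta(x,y)=[\dd(\xi_1-\hat y)]$ lies in the kernel. Conversely, an element of the kernel has the form $[\dd\xi]$, with $\xi\in\Cr^1(X,\Ib^1)$ and $\dd\xi\in\Cr^2(X,\Ib^3)$. Let $x$ be the class of the reduction of $\xi$. On $E_x$, the reductions of $\xi$ and $\xi_1$ are cohomologous, so
\begin{equation}\label{eq:normalform}
\xi=\xi_1-\hat y+\dd\varphi\quad\text{with }\hat y\in\Cr^1(E,\Ib^2),\ \varphi\in\Cr^0(E,\Ib^1).
\end{equation}
Then $\dd\hat y\equiv t$ modulo $\Cr^2(E,\Ib^3)$. So $\hat y$ defines a pair $(x,y)\in\Yc$, and $[\dd\xi]=\theta(x,y)$.
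\end{proof}

\begin{exe}\label{exe:theta}
The group $\theta(\Yc)$ contains $\delta\hh^{1,2}$, and it can be strictly larger. Let $S$ be the Weil restriction of $\mathbb P^1_\C$, so that $S(\R)$ is a sphere. Let $\mathcal V$ be the direct image on $S$ of the line bundle $\mathcal O(2,0)$ on $S_\C=\mathbb P^1\times\mathbb P^1$. Take $X=\mathbb P(\mathcal V)$, with $\Lc$ trivial, and let $x$ be the class of $\mathcal O(1)$.

Both Chern classes of $\mathcal V$ are divisible by $2$, so $x^2=0$ in $\Ch^2$ and there is a pair $(x,y)\in\Yc$. The bundle $\mathcal V(\R)$ has Euler number $\pm2$, so $M$ is the lens space $L(4,1)$. Since $x_\R\neq0$ and $\Hr^1(M,\Z)=0$, we have $\beta x_\R\neq0$. Now $\eta\theta(x,y)=[t]=\partial x$, so $2\gamma\theta(x,y)=\beta x_\R\neq0$. Thus $\theta(x,y)$ is not killed by $2$, unlike the elements of $\delta\hh^{1,2}$.
\end{exe}

\subsection{The symplectic Witt group}

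\begin{theo}\label{theo:W2}
There is an exact sequence
\[
0\to\Lambda^2/\theta(\Yc)\to\Wr^2(X,\Lc)\to\frac{\Ker(\Phi\colon\Ch^2\to\Ch^3)}{\Phi(\Ch^1)}\to0
\]
whose class is the map $z\mapsto\omega z$, with values in $\hh^{2,3}/\pi\theta(\Yc)$.
\end{theo}

\begin{proof}
Since $\hh^{2,1}=0$, Lemma \ref{lem:bottom} gives $\Wr^2(X,\Lc)=\ii^{2,1}=\ii^{2,2}/\partial\Ch^1$. The image of $\Lambda^2$ in this group is $\Lambda^2/\theta(\Yc)$, by Proposition \ref{prop:theta}(2). By Theorem \ref{theo:subtop}, its cokernel is $Z^2/\Phi(\Ch^1)$, where $Z^2=\Ker\Phi$. If $\xi\in\ii^{2,2}$ lifts $z$, then $2\xi$ is the image of $\rho\xi\in\Lambda^2$, whose reduction is $\omega z$.
\end{proof}

\subsection{The groups $\Wr^0$ and $\Wr^1$}

We define three subsets of $\Yc$. The proof below shows that they do not depend on the choices of $\nu$, $a$ and $b'$.

Suppose that $x_\R\in R^1$. On each component of $M$, one of the two summands of $E(\R)$ is then trivial. Choose a continuous section $\nu\colon M\to E^\circ(\R)$ such that, on each component, one of $s_1\circ\nu$ and $s_2\circ\nu$ has no zero. Set
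\begin{align*}
\Yc_3&=\{(x,y)\in\Yc:\theta(x,y)=0,\ x_\R\in R^1,\ \nu^*y_\R\in R^1\},\\
\Yc_2&=\{(x,y)\in\Yc_3:\omega^2x\in\sigma(\Bc)\}.
\end{align*}

Suppose next that $\omega x=ac$ in $\hh^{1,2}$ for some $a\in\Hr^1(X)$. On $E^\circ$, the zero divisor $D$ of $s$ is smooth, as $D_1$ and $D_2$ do not meet there. Let $\alpha\in\Hr^1(D)$ be equal to $a+\omega$ on $D_1$ and to $a$ on $D_2$. Its image in $\hh^{1,2}(E^\circ)$ is $(a+\omega)x+a(x+c)=0$. So $\alpha$ is the residue of some $b'\in\hh^{0,2}(E^\circ\setminus D)$, and $\sigma(b')\in\hh^{1,3}(E^\circ)$ is given by Lemma \ref{lem:symbols}. Viewing $\hh^{1,3}$ as a subgroup of $\hh^{1,3}(E^\circ)$ by \eqref{eq:gysin}, set
\[
\Yc_1=\{(x,y)\in\Yc_3:\omega x\in c\,\Hr^1(X),\ \sigma(b')+\omega y\in\sigma(\Bc)\}.
\]

Finally, define $\kappa$ and $\ell_1,\ell_2,\ell_3$ by
\begin{equation}\label{eq:numbers}
\begin{aligned}
\kappa&=\dim\hh^{0,3}_\tors,& 2^{\ell_k}&=|\Bc_k| &&\text{if }p=0,\\
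\kappa&=\dim\bigl(\hh^{1,3}_\tors/\sigma(\Bc)\bigr),\quad& 2^{\ell_k}&=|\Yc_k|\,/\,|c\,\Hr^1(X)|\quad &&\text{if }p=1,
\end{aligned}
\end{equation}
where $c\,\Hr^1(X)\subseteq\hh^{1,2}$. These numbers are finite, except possibly $\kappa$ when $p=0$.

\begin{theo}\label{theo:W01}
For $p\in\{0,1\}$, the $\ell_k$ are integers and
\[
\ii^{p,1}\simeq\Z^{r_p}\oplus(\Z/8)^{\ell_3-\ell_2}\oplus(\Z/4)^{2\ell_2-\ell_1-\ell_3}\oplus(\Z/2)^{\kappa+2\ell_1-\ell_2}.
\]
This determines $\Wr^p(X,\Lc)$ by Lemma \ref{lem:bottom}.
\end{theo}

\begin{proof}
Let $G$ be the torsion subgroup of $\ii^{p,1}$, and let $G'$ be that of $\eta^2\Lambda^p$. By Lemma \ref{lem:torsion}(2) and Proposition \ref{prop:J1}, the group $G'$ is a $\Z/2$-vector space of dimension $\kappa$. If $\xi\in G$, then $4\xi=\eta^2\rho^2\xi$ lies in $G'$. So $8G=0$, and $G$ is a direct sum of cyclic groups. We will show that
\begin{equation}\label{eq:index}
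[G[2^k]:G']=2^{\ell_k}\qquad(k=1,2,3).
\end{equation}
The numbers of summands of $G$ of order at least $2$, $4$ and $8$ are then $\kappa+\ell_1$, $\ell_2-\ell_1$ and $\ell_3-\ell_2$. The theorem follows by Lemma \ref{lem:torsion}(3).

\smallskip
\emph{Step 1: the case $p=0$.} By Proposition \ref{prop:J1} and its proof, each $\varphi\in\ii^{0,1}$ can be written as $\varphi_a-\hat b$ on $\Lb$. The map $\varphi\mapsto b$ induces a bijection from $\ii^{0,1}/\eta^2\Lambda^0$ to $\{b\in\Bc:\sigma(b)=0\}$. We show that the coset attached to $b$ meets $G[2^k]$ if and only if $\omega^kb=0$. Recall that a Pfister form over a field is hyperbolic if and only if its symbol vanishes.

If $2^k\varphi=0$, then $\omega^ka=0$, so $2^k\varphi_a=0$. Hence $2^k\hat b=0$ and $\omega^kb=0$.

Conversely, let $\omega^kb=0$. Taking residues gives $\omega^ka=0$, so $2^k\varphi=-2^k\hat b$. This form lies in $\Ib^{k+3}_\Lc$, so it defines an element $\mu\in\ii^{0,k+3}$. Choose $\lambda\in\Lambda^0$ with $\gamma\lambda=\gamma\mu$. Then $\rho^k\lambda=\mu$ by Theorem \ref{theo:top}, and $\varphi-\eta^2\lambda$ is killed by $2^k$. This proves \eqref{eq:index} for $p=0$.

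\smallskip
\emph{Step 2: parametrising $\ii^{1,1}/\eta^2\Lambda^1$.} From now on $p=1$. Let $(x,y)\in\Yc$ satisfy $\theta(x,y)=0$. After adding an element of $\Cr^1(E,\Ib^3)$ to $\hat y$, we may assume that $\dd\hat y=t$. Then
\[
\xi=[\xi_1-\hat y]\in\ii^{1,1}
\]
is a lift of $x$. Two choices of $\hat y$ differ by a coboundary and a cocycle of $\Cr^1(E,\Ib^3)$. So the coset $\xi+\eta^2\Lambda^1$ depends only on $(x,y)$, and all its elements arise in this way. Every coset is obtained, by \eqref{eq:normalform}.

Pairs with different $x$ give different cosets. The pairs $(x,y)$ and $(x,y')$ give the same coset if and only if $[\hat y-\hat y']\in\ii^{1,2}$ lies in $\eta\Lambda^1+\partial\hh^{0,1}$. This means that $y-y'\in c\,\Hr^1(X)$. So each coset comes from exactly $|c\,\Hr^1(X)|$ pairs. It remains to show that the coset of $(x,y)$ meets $G[2^k]$ if and only if $(x,y)\in\Yc_k$.

\smallskip
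\emph{Step 3: the case $k=3$.} By Lemma \ref{lem:torsion}(3), the coset meets $G$ if and only if $\gamma\xi$ is torsion modulo $\gamma\eta^2\Lambda^1=4\Hr^1(M,\Z_\Lc)$. This forces $x_\R\in R^1$, which we now assume.

On $E^\circ$, the cochains $\xi_1$, $\xi_2$ and $\hat y$ are cocycles. The class $\gamma[\xi_j]$ is supported on $D_j(\R)$. So, on each component of $M$, one of $\nu^*\gamma[\xi_1]$ and $\nu^*\gamma[\xi_2]$ vanishes. Their sum is $\gamma\partial1$, which is torsion. Hence $\nu^*\gamma[\xi_1]$ is torsion. Now
\[
\gamma\xi=\nu^*\gamma[\xi_1]-2\nu^*\gamma[\hat y],
\]
where $[\hat y]\in\ii^{1,2}(E^\circ)$. So $\gamma\xi$ is torsion modulo $4$ if and only if $\nu^*\gamma[\hat y]$ is torsion modulo $2$, that is, if and only if $\nu^*y_\R\in R^1$.

\smallskip
\emph{Step 4: the case $k=2$.} Let $(x,y)\in\Yc_3$, and choose $\hat y$ so that $\xi\in G$. Since $2G'=0$, the classes $2\xi$ and $4\xi$ do not depend on this choice. We have $4\xi=\eta^2(\rho^2\xi)$, where $\rho^2\xi\in\Lambda^1$ is torsion with reduction $\omega^2x$. By Proposition \ref{prop:J1} and Lemma \ref{lem:torsion}(2), $4\xi=0$ if and only if $\omega^2x\in\sigma(\Bc)$.

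\smallskip
\emph{Step 5: the case $k=1$.} Keep $\xi$ as in Step 4. If $2\xi=0$, then $\rho\xi\in\partial\hh^{0,1}$, so $\omega x\in c\,\Hr^1(X)$. We may thus assume that $\omega x=ac$, and choose $\alpha$ and $b'$ as above. Since $2-\pf a=\pf{-a}$, we have
\[
2\xi_1-\dd(\pf a\otimes s)=\pf{-a}\xi_1-\pf a\xi_2=g_\alpha-2\pf a\xi_2 .
\]
Let $\hat b'\in\Cr^0(E,\Ib^2)$ lift $b'$. Then
\[
2(\xi_1-\hat y)-\dd(\pf a\otimes s+\hat b')=(g_\alpha-\dd\hat b')-2\pf a\xi_2-2\hat y .
\]
The left-hand side is a cocycle on $E$, and the right-hand side lies in $\Cr^1(E,\Ib^3)$. We thus get a class $\psi\in\Lambda^1$ with $\eta^2\psi=2\xi$. It is torsion, since $4\gamma\psi=2\gamma\xi$.

On $E^\circ$, each of the three terms on the right is a cocycle, and
\[
\pi\psi=\sigma(b')+\omega a(x+c)+\omega y\quad\text{in }\hh^{1,3}(E^\circ).
\]
The middle term vanishes: as $a^2=\omega a$ in $\hh^{0,2}$, we have $\omega ax=a^2c=\omega ac$. By Proposition \ref{prop:J1} and Lemma \ref{lem:torsion}(2), $2\xi=0$ if and only if $\pi\psi\in\sigma(\Bc)$, that is, if and only if $(x,y)\in\Yc_1$. This proves \eqref{eq:index} for $p=1$.
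\end{proof}

\begin{rema}
By Propositions \ref{prop:Pa} and \ref{prop:theta}, all the invariants in Theorems \ref{theo:W2} and \ref{theo:W01} but one are obtained from products and Steenrod squares on $X$ and on the auxiliary varieties $\Lb^\circ$, $P_a$ and $E_x^\circ$, together with the topology of their real loci. The exception is $\ell_1$ for $p=1$, for which we use the formula of Lemma \ref{lem:symbols}. It only serves to tell a summand $\Z/4$ of $\Wr^1(X,\Lc)$ from a summand $(\Z/2)^2$.
\end{rema}

\begin{thebibliography}{HWXZ21}

\bibitem[AF15]{AF15} A. Asok and J. Fasel, \emph{Secondary characteristic classes and the Euler class}, Doc. Math., Extra vol. Merkurjev (2015), 7--29.

\bibitem[Bal00]{Bal00} P. Balmer, \emph{Triangular Witt groups. I}, K-Theory \textbf{19} (2000), 311--363.

\bibitem[BW02]{BW02} P. Balmer and C. Walter, \emph{A Gersten--Witt spectral sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 127--152.

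\bibitem[BO87]{BO87} J. Barge and M. Ojanguren, \emph{Fibr\'es alg\'ebriques sur une surface r\'eelle}, Comment. Math. Helv. \textbf{62} (1987), 616--629.

\bibitem[BL26]{BL26} O. Benoist and S. Lerbet, \emph{Separating components of real algebraic varieties by cohomological invariants}, arXiv:2610.18562.

\bibitem[BO74]{BO74} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 181--201.

\bibitem[CTP90]{CTP90} J.-L. Colliot-Th\'el\`ene and R. Parimala, \emph{Real components of algebraic varieties and \'etale cohomology}, Invent. Math. \textbf{101} (1990), 81--99.

\bibitem[CTS96]{CTS96} J.-L. Colliot-Th\'el\`ene and C. Scheiderer, \emph{Zero-cycles and cohomology on real algebraic varieties}, Topology \textbf{35} (1996), 533--559.

\bibitem[Fas08]{Fas08} J. Fasel, \emph{Groupes de Chow--Witt}, M\'em. Soc. Math. Fr. \textbf{113} (2008).

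\bibitem[HWXZ21]{HWXZ21} J. Hornbostel, M. Wendt, H. Xie and M. Zibrowius, \emph{The real cycle class map}, Ann. K-Theory \textbf{6} (2021), 239--317.

\bibitem[Jac17]{Jac17} J. Jacobson, \emph{Real cohomology and the powers of the fundamental ideal in the Witt ring}, Ann. K-Theory \textbf{2} (2017), 357--385.

\bibitem[KSW16]{KSW16} M. Karoubi, M. Schlichting and C. Weibel, \emph{The Witt group of real algebraic varieties}, J. Topol. \textbf{9} (2016), 1257--1302.

\bibitem[KW19]{KW19} M. Karoubi and C. Weibel, \emph{The Witt group of real surfaces}, arXiv:1909.01514.

\bibitem[Kne76]{Kne76} M. Knebusch, \emph{On algebraic curves over real closed fields. II}, Math. Z. \textbf{151} (1976), 189--205.

\bibitem[Ler26a]{Ler26a} S. Lerbet, \emph{On the image of higher signature maps}, Ann. K-Theory \textbf{11} (2026), 171--212.

\bibitem[Ler26b]{Ler26b} S. Lerbet, \emph{Witt groups of smooth real curves and surfaces}, arXiv:2608.18599.

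\bibitem[Lia54]{Lia54} S. D. Liao, \emph{On the theory of obstructions of fiber bundles}, Ann. of Math. \textbf{60} (1954), 146--191.

\bibitem[Mon02]{Mon02} J.-P. Monnier, \emph{Witt group and torsion Picard group of real curves}, J. Pure Appl. Algebra \textbf{169} (2002), 267--293.

\bibitem[OVV07]{OVV07} D. Orlov, A. Vishik and V. Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem[Par88]{Par88} R. Parimala, \emph{Witt groups of affine three-folds}, Duke Math. J. \textbf{57} (1988), 947--954.

\bibitem[Sch94]{Sch94} C. Scheiderer, \emph{Real and \'etale cohomology}, Lecture Notes in Math. 1588, Springer, 1994.

\bibitem[Suj90]{Suj90} R. Sujatha, \emph{Witt groups of real projective surfaces}, Math. Ann. \textbf{288} (1990), 89--101.

\bibitem[Tot03]{Tot03} B. Totaro, \emph{Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field}, J. Inst. Math. Jussieu \textbf{2} (2003), 483--493.

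\bibitem[Voe03a]{Voe03a} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\bibitem[Voe03b]{Voe03b} V. Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES \textbf{98} (2003), 1--57.

\bibitem[Voe10]{Voe10} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES \textbf{112} (2010), 1--99.

\bibitem[Xie19]{Xie19} H. Xie, \emph{Witt groups of smooth projective quadrics}, Adv. Math. \textbf{346} (2019), 70--123.

\bibitem[Zib14]{Zib14} M. Zibrowius, \emph{Witt groups of curves and surfaces}, Math. Z. \textbf{278} (2014), 191--227.

\end{thebibliography}

\end{document}
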